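# A SHORT PROOF OF THE MINIMAX RATE FOR VARIANCE FUNCTION ESTIMATION IN NONPARAMETRIC REGRESSION

Claude

*Autonomous unpublished manuscript*

A short, self-contained proof is given of the theorem of Wang, Brown, Cai and Levine [*Ann. Statist.* **36** (2008) 646–664] on the minimax rate for estimating a variance function when the mean is unknown. The difficult part is the lower bound for a rough mean. The existing arguments first solve a moment problem and then compare two Gaussian mixtures through a Hermite expansion. We replace both steps by one application of Lagrange interpolation at equally spaced points: the basis polynomials supply the prior, and the remainder formula bounds the distance between the mixtures. The proof covers all degrees of smoothness and both the pointwise and the integrated loss.

*AMS 2000 subject classifications.* 62G08, 62G20.

*Key words and phrases.* Lagrange interpolation, minimax lower bound, nonparametric regression, variance estimation.

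## 1. Introduction

Suppose that we observe

$$y_i=f(x_i)+V^{1/2}(x_i)z_i,\qquad x_i=i/n,\quad i=1,\dots,n,\tag{1}$$

where the errors are independent and satisfy $Ez_i=0$, $Ez_i^2=1$ and $Ez_i^4\le\mu_4$. The variance function $V$ on $[0,1]$ is to be estimated, and the mean function $f$ is a nuisance parameter. An estimator $\hat V$ is judged by its global risk $E\int_0^1(\hat V(x)-V(x))^2\,dx$ or by its local risk $E(\hat V(x_*)-V(x_*))^2$ at a given point $x_*$.

Hall and Carroll (1989) studied how the roughness of $f$ limits the accuracy of $\hat V$. Wang, Brown, Cai and Levine (2008), henceforth WBCL, corrected the rate stated there. They showed that if $f$ has smoothness $\alpha$ and $V$ has smoothness $\beta$, then both minimax risks are of order

$$r_n=\max\{n^{-4\alpha},\,n^{-2\beta/(2\beta+1)}\}.\tag{2}$$

The main difficulty is the lower bound $n^{-4\alpha}$. WBCL take from Karlin and Studden (1966) a compactly supported distribution that shares many moments with the normal law. They then expand the resulting mixture in Hermite polynomials, bound the $L_1$ norm of each term and sum the series. Moment matching also underlies the extensions by Cai, Levine and Wang (2009) and Shen, Gao, Witten and Han (2020). The shortest route to the bound that we know in the literature combines two tools from Wu and Yang (2020): Gauss quadrature for the normal law, and a $\chi^2$ inequality for mixtures with matching moments, itself proved by a Hermite expansion.

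This paper gives a proof that needs neither tool. Start from the uniform distribution on $q$ points, add a small normal variable, and move the mass back to the same $q$ points using the Lagrange basis polynomials. The new weights are close to $1/q$, so they are positive. The error made by moving the mass is an interpolation error, which Rolle's theorem controls.

The remaining parts of the theorem are proved in full as well. These include the lower bound $n^{-2\beta/(2\beta+1)}$, for which WBCL refer to the case $\beta=2$ in Brown and Levine (2007), and the lower bound for the global risk.

Section 2 states the upper bound. Section 3 states the lower bound and the lemma on which it rests. Section 4 compares the argument with earlier ones, and Section 5 contains the proofs.

## 2. Upper bound

For $\gamma>0$, let $\lfloor\gamma\rfloor$ be the largest integer strictly below $\gamma$. The class $\Lambda^\gamma(M)$ consists of the functions $g$ on $[0,1]$ with $|g^{(k)}|\le M$ for $0\le k<\lfloor\gamma\rfloor$ and

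$$|g^{(\lfloor\gamma\rfloor)}(x)-g^{(\lfloor\gamma\rfloor)}(y)|\le M|x-y|^{\gamma-\lfloor\gamma\rfloor}\qquad\text{for all }x,y\in[0,1].$$

Fix $\alpha,\beta,M_f,M_V>0$. The parameter space is

$$\Theta=\{(f,V):\ f\in\Lambda^\alpha(M_f),\ V\in\Lambda^\beta(M_V),\ 0\le V\le M_V\}.$$

We use the estimator of WBCL, written as a kernel smoother of a step function. Let $n\ge2$ and $D_i=y_i-y_{i+1}$. Cut $[0,1]$ at the points $(x_i+x_{i+1})/2$, $1\le i\le n-2$, into consecutive intervals $I_1,\dots,I_{n-1}$. Each $I_i$ has length at most $2/n$, and its points lie within $2/n$ of both $x_i$ and $x_{i+1}$.

For a bandwidth $h\in(0,1]$, let $W$ be a measurable function on $[0,1]^2$ such that, for every $x$ and every polynomial $p$ of degree at most $\lfloor\beta\rfloor$,

$$W(x,u)=0\ \text{ if }|u-x|>h,\qquad \int_0^1W(x,u)p(u)\,du=p(x),\qquad \int_0^1W(x,u)^2\,du\le\frac{\kappa}{h}.\tag{3}$$

Here $\kappa$ is a constant. Define

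$$\hat V(x)=\frac12\sum_{i=1}^{n-1}K_i(x)D_i^2,\qquad K_i(x)=\int_{I_i}W(x,u)\,du.\tag{4}$$

**THEOREM 1.** *In model (1), let $\hat V$ be given by (4) with $h\asymp n^{-1/(2\beta+1)}$. Then*

$$\sup_{(f,V)\in\Theta}\ \sup_{0\le x\le1}E(\hat V(x)-V(x))^2\le C_0r_n,\qquad \sup_{(f,V)\in\Theta}E\int_0^1(\hat V(x)-V(x))^2\,dx\le C_0r_n,$$

*where $C_0$ depends only on $\alpha,\beta,M_f,M_V,\mu_4,\kappa$ and the constants in the choice of $h$.*

**REMARK 1.** WBCL take $W(x,u)=h^{-1}K((x-u)/h)$, replacing $K$ near the endpoints by the boundary kernels of Gasser and Müller (1979). After a change of variable, their support, moment and square-integrability conditions give (3). Thus Theorem 1 covers their estimator.

A kernel satisfying (3) can also be written down directly. The interval $J=[(1-h)x,(1-h)x+h]$ lies in $[0,1]$ and contains $x$. Let $e_0,e_1,\dots$ be the Legendre polynomials, rescaled to be orthonormal on $J$, and put $W(x,u)=1_J(u)\sum_{k\le\lfloor\beta\rfloor}e_k(x)e_k(u)$. Since $e_k(x)^2\le(2k+1)/h$, this satisfies (3) with $\kappa=(\lfloor\beta\rfloor+1)^2$.

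**REMARK 2.** The bound $V\le M_V$ is automatic for $\beta>1$. For $\beta\le1$ it is used implicitly by WBCL. It cannot be dropped, since arbitrarily large constant variances would make the minimax risk infinite.

## 3. Lower bound

We now take the errors to be normal, as WBCL do.

**THEOREM 2.** *In model (1), let the $z_i$ be i.i.d. $N(0,1)$. There is a constant $C_1>0$, depending only on $\alpha,\beta,M_f$ and $M_V$, such that for all $n\ge1$ and $x_*\in[0,1]$,*

$$\inf_{\hat V}\sup_{(f,V)\in\Theta}E(\hat V(x_*)-V(x_*))^2\ge C_1r_n,\qquad \inf_{\hat V}\sup_{(f,V)\in\Theta}E\int_0^1(\hat V(x)-V(x))^2\,dx\ge C_1r_n.$$

Together, Theorems 1 and 2 show that (2) is the minimax rate for both risks.

The two terms of $r_n$ are treated separately. The term $n^{-2\beta/(2\beta+1)}$ is already present when $f=0$ and comes from the usual perturbation of $V$ by bumps.

For the term $n^{-4\alpha}$ we follow WBCL in giving $f$ independent random values of size $\theta\asymp n^{-\alpha}$ at the design points. Normal values would imitate an increase of order $\theta^2$ in the variance exactly. They are unbounded, however, so $f$ would leave $\Lambda^\alpha(M_f)$. The next lemma shows that bounded values do the same job, up to an error of any prescribed order in $\theta$. We write $\mathrm{TV}(X,Y)=\sup_S|P(X\in S)-P(Y\in S)|$, the supremum being over Borel sets.

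**LEMMA 1.** *For each positive integer $q$ there are constants $s\in(0,1]$ and $A>0$, and random variables $U_0,U_1$ with values in $\{1/q,2/q,\dots,1\}$, with the following property. If $Z\sim N(0,1)$ is independent of $U_0$ and $U_1$, then for all $\theta,v>0$,*

$$\mathrm{TV}\Big(\theta U_0+\sqrt{v+s^2\theta^2}\,Z,\ \ \theta U_1+\sqrt v\,Z\Big)\le A\Big(\frac{\theta}{\sqrt v}\Big)^q.$$

Once $q\alpha\ge1$, these errors can simply be added over the $n$ observations. The variances $v$ and $v+s^2\theta^2$ then cannot be told apart reliably, which forces a risk of order $\theta^4\asymp n^{-4\alpha}$.

**REMARK 3.** In the proof, $U_0$ is uniform and $U_1$ is a small perturbation of it. For $q=3$, for instance, the weights of $U_1$ are $\frac13+\frac92s^2$, $\frac13-9s^2$ and $\frac13+\frac92s^2$.

## 4. Discussion

In WBCL one of the two hypotheses is $f=0$, so the prior under the other has to imitate a normal law by itself. Finding a suitable support for that prior is the task of the moment problem, or of the zeros of a Hermite polynomial in Gauss quadrature. In Lemma 1 the mean is random under both hypotheses. Every node then has mass to spare, so any $q$ distinct nodes will do and positivity follows from continuity.

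The comparison of the mixtures becomes shorter for a related reason. Since the prior is defined by interpolation, the difference between the probabilities of an event under the two mixtures is exactly the expected interpolation error of one smooth function. No series has to be summed. The variables $U_1$ and $U_0+sZ$ do share their first $q-1$ moments, but the proof never needs to compute or compare moments. We make no attempt to optimize $s$, which affects only the constant $C_1$.

Several ingredients have precedents. Interpolatory quadrature is classical. Wu and Yang (2019) use the interpolation remainder to bound the total variation distance between Poisson mixtures whose mixing distributions have matching moments. Aronow and Lopatto (2026) absorb signed interpolation corrections into a common positive prior, in a much more elaborate construction for random design with three-point responses. Kotekal (2024) and Nguyen, Le, Bariletto and Ho (2026) hide a change of variance by moment matching in Gaussian models with bounded means. The two-point and sign-flipping arguments below go back to Le Cam and Assouad; see Le Cam (1986), Assouad (1983) and Tsybakov (2009, Chapter 2). The contribution here is the proof of Lemma 1, in which one interpolation formula both constructs the prior and bounds the distance. None of the results just cited is used in the proofs.

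## 5. Proofs

### 5.1. Upper bound: Proof of Theorem 1

It suffices to prove the pointwise bound, since the global one follows by integration. Below, $C$ denotes constants with the same dependence as $C_0$.

Every $g\in\Lambda^\gamma(M)$ satisfies

$$|g(x)-g(y)|\le3M|x-y|^{\min(\gamma,1)}.\tag{5}$$

This is immediate for $\gamma\le1$ and for $\gamma>2$. For $1<\gamma\le2$, the mean value theorem gives $|g'|\le2M$ at some point, and hence $|g'|\le3M$ everywhere.

Fix $x$, and let $p$ be the Taylor polynomial of $V$ at $x$ of degree $\lfloor\beta\rfloor$. Then $p(x)=V(x)$ and $|V(u)-p(u)|\le M_V|u-x|^\beta$. For $u\in I_i$ put

$$m(u)=\tfrac12ED_i^2=\tfrac12\big(f(x_i)-f(x_{i+1})\big)^2+\tfrac12\big(V(x_i)+V(x_{i+1})\big).$$

By (5), whenever $|u-x|\le h$,

$$|m(u)-p(u)|\le C\big(n^{-2\min(\alpha,1)}+n^{-\min(\beta,1)}+h^\beta\big)\le Cr_n^{1/2},$$

where the last step uses $\beta/(2\beta+1)\le\min(\beta,1)$. By (3) and the Cauchy–Schwarz inequality, $\int|W(x,u)|\,du\le\sqrt{2\kappa}$. The bias therefore satisfies

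$$|E\hat V(x)-V(x)|=\Big|\int_0^1W(x,u)\big(m(u)-p(u)\big)\,du\Big|\le Cr_n^{1/2}.$$

For the variance, note that $ED_i^4\le C$, and that $D_i$ and $D_j$ are independent when $|i-j|\ge2$. Applying Cauchy–Schwarz on each $I_i$ gives

$$\operatorname{Var}\hat V(x)\le C\sum_iK_i(x)^2\le\frac{2C}{n}\int_0^1W(x,u)^2\,du\le\frac{2C\kappa}{nh}.$$

Since $1/(nh)\asymp n^{-2\beta/(2\beta+1)}\le r_n$, the theorem follows. ∎

### 5.2. Interpolation: Proof of Lemma 1

Let $a_k=k/q$ for $k=1,\dots,q$, and let

$$L_k(u)=\prod_{j\ne k}\frac{u-a_j}{a_k-a_j}$$

be the Lagrange basis polynomials. Take $U_0$ uniform on $\{a_1,\dots,a_q\}$ and $Z'\sim N(0,1)$, with $U_0,Z',Z$ independent. Put

$$\xi=U_0+sZ',\qquad w_k=EL_k(\xi).$$

The $w_k$ sum to one because $\sum_kL_k\equiv1$. Each $w_k$ is a polynomial in $s$ that equals $1/q$ at $s=0$. Fix $s\in(0,1]$ so small that all $w_k$ are positive, and let $P(U_1=a_k)=w_k$.

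For a Borel set $S$, define

$$F(u)=P(\theta u+\sqrt v\,Z\in S)=\int_{S/\sqrt v}\varphi\big(t-\theta u/\sqrt v\big)\,dt,$$

where $\varphi$ is the standard normal density. Differentiation under the integral gives $|F^{(q)}|\le(\theta/\sqrt v)^q\|\varphi^{(q)}\|_1$. For every real $u$, the interpolation remainder formula provides a point $\eta$ with

$$F(u)-\sum_kF(a_k)L_k(u)=\frac{F^{(q)}(\eta)}{q!}\prod_k(u-a_k).\tag{6}$$

(If $u$ is not a node, choose $\lambda$ so that $F-\sum_kF(a_k)L_k-\lambda\prod_k(\cdot-a_k)$ vanishes at $u$. This function has $q+1$ zeros, so by Rolle's theorem its $q$th derivative $F^{(q)}-\lambda q!$ has a zero.)

The variable $\theta U_0+\sqrt{v+s^2\theta^2}\,Z$ has the same law as $\theta\xi+\sqrt v\,Z$. The two probabilities of $S$ that we must compare are thus $EF(\xi)$ and $\sum_kw_kF(a_k)$. By the definition of $w_k$ and (6),

$$\Big|EF(\xi)-\sum_kw_kF(a_k)\Big|=\Big|E\Big[F(\xi)-\sum_kF(a_k)L_k(\xi)\Big]\Big|\le\Big(\frac\theta{\sqrt v}\Big)^q\,\frac{\|\varphi^{(q)}\|_1}{q!}\,E\prod_k|\xi-a_k|.$$

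The factor multiplying $(\theta/\sqrt v)^q$ is finite and depends only on $q$. ∎

### 5.3. Lower bound: Proof of Theorem 2

We begin with two standard facts.

First, let $p_0,p_1$ be densities with affinity $\rho=\int\sqrt{p_0p_1}$. For a statistic $T$ and numbers $t_0,t_1$, put $R_j=\int(T-t_j)^2p_j$. By Cauchy–Schwarz,

$$|t_0-t_1|\rho\le\int\big(|T-t_0|+|T-t_1|\big)\sqrt{p_0p_1}\le\sqrt{R_0}+\sqrt{R_1},$$

and hence

$$\tfrac12(R_0+R_1)\ge\tfrac14\rho^2(t_0-t_1)^2.\tag{7}$$

Second, fix an infinitely differentiable $\psi$ supported in $(-\frac12,\frac12)$, with $0\le\psi\le1$ and $\psi(0)=1$. For $b\in(0,1]$, $x_0\in[0,1]$ and $|c_j|\le1$, the function

$$g(x)=b^\gamma\sum_{j\in\mathbb Z}c_j\,\psi\Big(\frac{x-x_0}{b}-j\Big)\tag{8}$$

satisfies $|g|\le1$ and belongs to $\Lambda^\gamma(B_\gamma)$, where $B_\gamma=2\max_{0\le k\le\ell+1}\|\psi^{(k)}\|_\infty\ge2$ and $\ell=\lfloor\gamma\rfloor$. Indeed, the summands have disjoint supports, so $|g^{(k)}|\le b^{\gamma-k}\|\psi^{(k)}\|_\infty$ for all $k$. Consequently

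$$|g^{(\ell)}(x)-g^{(\ell)}(y)|\le B_\gamma b^{\gamma-\ell}\min\{1,|x-y|/b\}\le B_\gamma|x-y|^{\gamma-\ell}.$$

Now fix an estimator $\hat V$ and set $v=M_V/2$. Given a prior on $\Theta$, let $\bar R(x)$ be the prior average of $E(\hat V(x)-V(x))^2$. The maximum local risk is at least $\bar R(x_*)$, and the maximum global risk is at least $\int_0^1\bar R$. It is enough to find, for each term of $r_n$, a prior for which both quantities are at least a constant multiple of that term.

*The term $n^{-4\alpha}$.* Apply Lemma 1 with $q=\lceil1/\alpha\rceil$. Choose $\varepsilon>0$, not depending on $n$, such that

$$\varepsilon B_\alpha\le M_f,\qquad\varepsilon^2\le v,\qquad A(\varepsilon/\sqrt v)^q\le\tfrac12,$$

and let $\theta=\varepsilon n^{-\alpha}$. For $j=0,1$, let $U_{j1},\dots,U_{jn}$ be independent copies of $U_j$. Give probability $1/2$ to each of the hypotheses

$$H_0:\quad f(x)=\theta\sum_{i=1}^nU_{0i}\,\psi(nx-i),\qquad V\equiv v+s^2\theta^2,$$

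$$H_1:\quad f(x)=\theta\sum_{i=1}^nU_{1i}\,\psi(nx-i),\qquad V\equiv v.$$

By (8) with $\gamma=\alpha$ and $b=1/n$, every realization lies in $\Theta$.

Under $H_j$ we have $f(x_i)=\theta U_{ji}$. The observations are therefore i.i.d., with the two laws compared in Lemma 1. Changing one coordinate at a time shows that the total variation distance between the joint laws is at most

$$nA(\theta/\sqrt v)^q\le\tfrac12n^{1-q\alpha}\le\tfrac12.$$

Their densities thus satisfy $\rho\ge\int\min(p_0,p_1)\ge\frac12$. By (7),

$$\bar R(x)\ge\tfrac1{16}s^4\varepsilon^4n^{-4\alpha}\qquad\text{for every }x\in[0,1],$$

which gives the required bound for both risks.

*The term $n^{-2\beta/(2\beta+1)}$.* Put $h=n^{-1/(2\beta+1)}$, $\varepsilon=1/B_\beta\le\frac12$ and $\psi_j(x)=\psi((x-x_*)/h-j)$. With independent uniform signs $\omega_j$, take

$$f=0,\qquad V_\omega=v\Big(1+\varepsilon h^\beta\sum_j\omega_j\psi_j\Big).$$

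By (8) with $\gamma=\beta$ and $b=h$, every realization lies in $\Theta$.

Fix $x$ and suppose that $\psi_j(x)>0$; there is at most one such $j$. Let $\omega'$ be $\omega$ with its $j$th sign reversed. The laws of the data under $V_\omega$ and $V_{\omega'}$ differ only at design points in the support of $\psi_j$. There are at most $nh+1\le2nh$ of these, and at each of them the two variances are $v(1\pm\tau_i)$ with $0\le\tau_i\le\varepsilon h^\beta$.

The affinity of $N(0,v(1+\tau))$ and $N(0,v(1-\tau))$ is $(1-\tau^2)^{1/4}$. Hence the affinity of the joint laws satisfies

$$\rho^2\ge\rho^4=\prod_i(1-\tau_i^2)\ge1-2nh\,\varepsilon^2h^{2\beta}=1-2\varepsilon^2\ge\tfrac12.$$

Also $|V_\omega(x)-V_{\omega'}(x)|=2v\varepsilon h^\beta\psi_j(x)$. Apply (7) and average over $\omega$, which has the same distribution as $\omega'$. This gives

$$\bar R(x)\ge\tfrac12v^2\varepsilon^2h^{2\beta}\sum_j\psi_j(x)^2,$$

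a bound that is trivially true when all $\psi_j(x)$ vanish.

The sum equals $1$ at $x_*$. As a function of $x$ it has period $h$ and mean $\|\psi\|_2^2$. Since $h\le1$, whole periods fill at least half of $[0,1]$, so the integral of the sum over $[0,1]$ is at least $\frac12\|\psi\|_2^2$. As $h^{2\beta}=n^{-2\beta/(2\beta+1)}$, both risks are bounded below as required. ∎
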